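\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\Z{{\mathbb Z}}
\def\BR{{\mathbb R}}
\def\Field{\mathbb F}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\Xs{\mathbb X}
\def\Os{\mathbb O}
\def\cH{\mathcal H}
\def\HFK{\widehat{\operatorname{HFK}}}
\def\HFL{\widehat{\operatorname{HFL}}}
\def\SFH{\operatorname{SFH}}
\def\rank{\operatorname{rank}}
\def\per{\operatorname{per}}
\def\spa{_{\text{sparse}}}

\begin{document}

\title[The Size of Combinatorial Link Floer Homology]
{The Size and Complexity of\\[.1cm] Combinatorial Link Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the filtered complex of an $n\times n$ grid diagram, over $\Z$, to an explicit complex with fewer than $n^{0.9n}$ generators for large $n$. We show that $n^{cn}$ generators can be necessary, and that computing knot Floer homology is $\#\mathrm P$--hard.
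\end{abstract}

\maketitle

\section*{Introduction}

Knot Floer homology, due to Ozsv\'ath--Szab\'o \cite{Knots} and Rasmussen \cite{Ra}, assigns to a knot $K\subset S^3$ a bigraded vector space $\HFK(K)$ over $\Field=\Z/2\Z$. Its Euler characteristic is the Alexander polynomial, and its highest nonzero Alexander grading is the Seifert genus $g(K)$ \cite{Genus}. We write $\HFK(K,i)$ for the summand in Alexander grading $i$, and $\HFL$ for the extension to links \cite{Links}.

These groups can be computed from a {\em rectangular diagram} $D$ of {\em complexity} $n$. This is an $n\times n$ grid with one $X$ and one $O$ in each row and each column; we call the $X$'s and $O$'s {\em markings}. The link is obtained by joining the markings in each row and column, with vertical segments on top. The complex $(C^-(D),\partial)$ of Manolescu--Ozsv\'ath--Sarkar \cite{MOS}, with the signs of \cite{MOST}, is free over $\Z[U_1,\dots,U_n]$. Its $n!$ generators are the sets $\x\subset\{0,\dots,n-1\}^2$ with one point on each horizontal and each vertical grid line. Regard the grid as a torus. A rectangle goes from $\x$ to $\y$ if its lower left and upper right corners are in $\x$, the other two are in $\y$, and $\x,\y$ agree otherwise. It is {\em empty} if its interior misses $\x$. The differential is
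$$\partial\x=\sum_{\y}\ \sum_{r \text{ empty, from }\x\text{ to }\y}\epsilon(r)\Bigl(\prod_{O_j\in r}U_j\Bigr)\y,\qquad \epsilon(r)=\pm1 .$$
The Maslov grading $M$ and the Alexander filtration $A=(A_1,\dots,A_\ell)$ satisfy
\begin{equation}\label{gr}
M(\x)-M(\y)=1-2\,O(r),\qquad A_i(\x)-A_i(\y)=X_i(r)-O_i(r)
\end{equation}
for every empty rectangle $r$ from $\x$ to $\y$. Here $O(r)$ counts all $O$'s in $r$, while $X_i(r)$ and $O_i(r)$ count the markings of the $i$--th link component in $r$.

Beliakova \cite{Be} replaced the grid by a system of short ovals and obtained a complex for $\HFL$ over $\Field$ which in practice is much smaller. Droz \cite{Dr} added signs and implemented it. The evidence for the saving is experimental, and the factorial growth of the grid complex is singled out among the open problems in \cite[Section 6]{Ma}. For algorithms starting from other presentations, see \cite{HKL,LSV,OSbord}. The complex of \cite{OSbord} is generated by Kauffman states, so its size is at most exponential in the number of crossings. This is the better bound for diagrams with few crossings, but a rectangular diagram can have on the order of $n^2$ of them. As far as we know, no worst case bound of the form $n^{(1-\varepsilon)n}$ has been proved, either for one of these complexes or for the rank of the homology.

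In this paper we prove such a bound, and we determine how much more can be hoped for.

\subsection*{Main results}
Divide the set $\{0,\dots,n-1\}$ of vertical lines into three consecutive intervals, possibly empty, of sizes as equal as possible. Divide each of them in the same way, and continue to depth $\lceil\log_3n\rceil$, where every interval has at most one element. All nonempty intervals that occur are called {\em strips}. A {\em block} is a set $I\times J$, where $I$ is a strip and $J\subset\{0,\dots,n-1\}$ is a maximal interval such that the convex hull of $I\times J$ contains no marking. A generator is {\em sparse} if it has at most one point in every block.

After a cyclic permutation, which does not change $C^-(D)$, we always assume that the top right square of $D$ is marked by an $X$. Let $V_i$ be the two dimensional space with one generator in degree zero and one of Maslov degree $-1$ and $i$--th Alexander degree $-1$.

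\begin{Thm}\label{main}
Let $D$ be a rectangular diagram of complexity $n$ of an oriented $\ell$ component link $L$. The sparse generators, with the differential \eqref{diff} below, form a complex $(C\spa(D),\partial\spa)$ over $\Z[U_1,\dots,U_n]$ which is filtered chain homotopy equivalent to $C^-(D)$. Their number is at most
$$4^n\,n^{\kappa n},\qquad \kappa=\log_3(8/3)<0.893 .$$
In particular, if we set all $U_j=0$, pass to the associated graded complex and reduce modulo $2$, the homology is $\HFL(L)\otimes\bigotimes_{i=1}^\ell V_i^{n_i-1}$, where $n_i$ is the number of $O$'s on the $i$--th component.
\end{Thm}

Compared with \cite[Theorem 1]{Be}, this covers the whole filtered integral complex, and it saves a superexponential factor over $n!$ for every diagram. The estimate is asymptotic. We do not claim that $C\spa(D)$ is smaller than the oval complex for small knots.

One would most like to have a complex with $C^n$ generators, or else a polynomial time algorithm for the ranks. The first does not exist, and the second would compute every function in $\#\mathrm P$ in polynomial time.

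\begin{Thm}\label{lower}
There is a constant $c>0$ such that for every large $n$ some knot $K$ with a rectangular diagram of complexity $n$ satisfies
$$\rank\HFK(K,g(K))\ \ge\ n^{cn}.$$
\end{Thm}

\begin{Thm}\label{hard}
Computing $\rank\HFK(K,g(K))$ from a diagram of a knot $K\subset S^3$ is $\#\mathrm P$--hard under polynomial time Turing reductions. Hence so is computing the graded ranks of $\HFK$ or of $\HFL$.
\end{Thm}

By Theorems \ref{main} and \ref{lower}, the logarithm of the largest rank in complexity $n$ has order exactly $n\log n$, with a constant between $c$ and $\kappa$. We do not determine the optimal constant. Our $c$ is small, and we do not expect $\kappa$ to be sharp.

Khovanov homology inherits hardness from the Jones polynomial \cite{JVW}; see \cite{KeS} for recent work on its complexity. That argument is unavailable here, because the Alexander polynomial is computable in polynomial time. We know of no earlier hardness result for knot Floer homology.

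Theorem \ref{main} is proved in Section \ref{sparse}. In Section \ref{never} we realize the Floer homology of certain spatial graphs as the top group of a knot, and deduce Theorem \ref{lower}. Section \ref{comp} discusses running times and contains the proof of Theorem \ref{hard}.

\section{The complex $(C\spa(D),\partial\spa)$}\label{sparse}

We cancel generators in pairs by Gaussian elimination \cite{Bar}, organized as in algebraic Morse theory \cite{Sk}. The same tool is used in \cite{Be,Dr}. The cancellation inside a single unmarked region is familiar from the strands algebras of bordered Floer homology (compare \cite{LOT}). The point here is that it can be carried out in regions of $\log_3 n$ different shapes at once.

\subsection{Blocks}
We label a square of the grid by its lower left vertex. The squares $(i,j)$ with $i=n-1$ or $j=n-1$ form the {\em seam}. The convex hull of a block contains no square of the seam. The {\em corner squares} of a block $[i,i']\times[j,j']$ are the squares $(a,b)$ with $a\in\{i-1,i'\}$ and $b\in\{j-1,j'\}$, read modulo $n$.

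\begin{lem}\label{corner}
$(a)$ The convex hull of a block contains no corner square of any block.

$(b)$ If a rectangle from $\x$ to $\y$ contains no corner square of the block $B$, then $|\x\cap B|=|\y\cap B|$.
\end{lem}

\begin{proof}
$(a)$ Suppose that a corner square of $B'=I'\times J'$ lies in the hull of $B=I\times J$. It is not on the seam, so exactly one of its vertices is in $B'$, while all four are in $B$. Two strips that meet are nested. If $I'\subset I$, then $J\subset J'$ by maximality of $J'$, so $B\cap B'=I'\times J$. If $I\subset I'$, then likewise $B\cap B'=I\times J'$. In both cases $B'$ contains an even number of the four vertices, a contradiction.

$(b)$ Let $B=I\times J$, and let the sides of the rectangle lie on the vertical lines $a,a'$ and the horizontal lines $b,b'$. Then
$$|\x\cap B|-|\y\cap B|=\pm\bigl(1_I(a)-1_I(a')\bigr)\bigl(1_J(b)-1_J(b')\bigr).$$
If this is nonzero, the horizontal side passes an end of $I$ and the vertical side passes an end of $J$. So the rectangle contains a corner square.
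\end{proof}

\subsection{Pairing of generators}
Order the blocks by the depth of the strip, then from left to right, then from bottom to top. If $\x$ is not sparse, let $B(\x)$ be the first block containing at least two of its points. The two lowest points of $\x\cap B(\x)$ span a rectangle $\rho(\x)$ in the hull of $B(\x)$. It contains no marking, and its interior contains no point of $\x$. Let $\tau\x$ be obtained from $\x$ by replacing these two corners of $\rho(\x)$ by the other two.

By Lemma \ref{corner}, $\x$ and $\tau\x$ have the same number of points in every block. Hence $B(\tau\x)=B(\x)$ and $\rho(\tau\x)=\rho(\x)$, and $\tau$ is an involution without fixed points. We call $\x$ {\em upper} if $\rho(\x)$ goes from $\x$ to $\tau\x$, and {\em lower} otherwise.

For upper $\x$, the coefficient of $\tau\x$ in $\partial\x$ is $\epsilon(\rho(\x))=\pm1$. Indeed, the only other rectangle from $\x$ to $\tau\x$ contains the top right square, and hence an $X$. If it were empty, comparing it with $\rho(\x)$ in \eqref{gr} would show that it contains no marking.

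\begin{lem}\label{acyclic}
There is no cyclic sequence $\x_1,\dots,\x_p,\x_{p+1}=\x_1$ of upper generators with empty rectangles $r_t\ne\rho(\x_t)$ from $\x_t$ to $\tau\x_{t+1}$.
\end{lem}

\begin{proof}
Suppose there is one. Summing \eqref{gr} around the cycle shows first that no $r_t$ contains an $O$, and then that no $r_t$ contains an $X$. The domain
$$\Pi=\sum_t r_t-\sum_t\rho(\x_t)$$
goes from $\x_1$ to itself, so it is a combination of rows and columns. It vanishes at all markings, in particular on the square $(n-1,n-1)$. Thus its multiplicities satisfy
$$\Pi(i,j)=\Pi(i,n-1)+\Pi(n-1,j).$$
Both terms on the right are nonnegative, because the $\rho(\x_t)$ avoid the seam. Every row and every column contains a marking, so both terms vanish for all $i,j$. Therefore $\Pi=0$, and each $r_t$ lies in the union of the rectangles $\rho(\x_s)$.

By Lemma \ref{corner}, all $\x_t$ now have the same number of points in every block. So $B(\x_t)=B$ is independent of $t$. All $\rho(\x_t)$, and hence all $r_t$, lie in the hull of $B$. Consequently the set of heights of the points of $\x_t\cap B$ is independent of $t$. Let $j<j'$ be its two smallest elements. All $\rho(\x_t)$, and hence all $r_t$, lie between these two heights. The corners of $r_t$ belonging to $\x_t$ must then be the two lowest points of $\x_t\cap B$. This gives $r_t=\rho(\x_t)$, a contradiction.
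\end{proof}

\subsection{Definition of $\partial\spa$}
Write $C^-(D)=C\spa\oplus C_{\rm up}\oplus C_{\rm low}$ as a module, and let $\iota$ and $\pi$ be the inclusion of and the projection to $C\spa$. Put $h(\tau\x)=\epsilon(\rho(\x))\,\x$ for upper $\x$, and $h=0$ on $C\spa\oplus C_{\rm up}$. Let $\partial_1$ be $\partial$ with the terms of the rectangles $\rho(\x)$, for $\x$ upper, omitted. We define
\begin{equation}\label{diff}
\partial\spa=\sum_{k\ge0}(-1)^k\,\pi\circ\partial_1\circ(h\circ\partial_1)^k\circ\iota .
\end{equation}
The sum is finite, since $h\partial_1$ is nilpotent on $C_{\rm up}$ by Lemma \ref{acyclic}.

\begin{pro}\label{equiv}
$(C\spa(D),\partial\spa)$ is a chain complex, filtered chain homotopy equivalent to $C^-(D)$.
\end{pro}

\begin{proof}
Put $H=\sum_{k\ge0}(-h\partial_1)^kh$. On $C_{\rm low}$ this map is the inverse of the component $C_{\rm up}\to C_{\rm low}$ of $\partial$, and it vanishes on the other two summands. It raises $M$ by one. It is filtered, because $\x$ and $\tau\x$ have the same Alexander degree. We have $H^2=0$ and $H\partial H=H$. So $e=\partial H+H\partial$ is an idempotent chain map. Its image is $C_{\rm up}\oplus\partial C_{\rm up}$, which projects isomorphically to $C_{\rm up}\oplus C_{\rm low}$ and is therefore complementary to $C\spa$.

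Set $\Phi=\pi(1-\partial H)$ and $\Psi=(1-H\partial)\iota=(1-e)\iota$. Then $\Phi\Psi=1$, the map $\Phi$ vanishes on the image of $e$, and $\Psi$ maps onto the kernel of $e$. Hence $\Psi\Phi=1-e$. Thus $\Phi$ and $\Psi$ are filtered homotopy equivalences for the differential $\Phi\partial\Psi=\pi(\partial-\partial H\partial)\iota$, which is \eqref{diff}.
\end{proof}

\subsection{Count of generators}
Let $G_1,\dots,G_{r-1}$ be subsets of $\{1,2,3\}$. Call a word $w_1\dots w_i$ in the letters $1,2,3$, with $i\le r$, {\em admissible} if $w_a=w_b$ and $a<b$ imply $w_a\in G_a\cup\dots\cup G_{b-1}$.

\begin{lem}\label{words}
If $\sum_i|G_i|\le2(r-1)$, there are at most $\frac98\bigl(\frac83\bigr)^r$ admissible words of length $r$.
\end{lem}

\begin{proof}
Let $f_i$ be the number of admissible words of length $i$, and fix a letter $u\notin G_i$. Suppose that $w$ has length $i$ and $wu$ is admissible. Then $w_i\neq u$, and replacing $w_i$ by $u$ gives an admissible word that cannot be extended by $u$. This map is at most two to one. So at least $f_i/3$ of the admissible words of length $i$ cannot be extended by $u$. It follows that
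$$f_{i+1}\le\Bigl(3-\frac{3-|G_i|}{3}\Bigr)f_i=\Bigl(2+\frac{|G_i|}{3}\Bigr)f_i .$$
Since $f_1=3$, the inequality of arithmetic and geometric means gives $f_r\le3(8/3)^{r-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{equiv} and the computation of the homology of the grid complex in \cite{MOS}, only the bound remains to be proved.

Let $m=\lceil\log_3n\rceil$. We specify a sparse generator in $m$ steps. Before step $s=0,\dots,m-1$ we know, for each height, which strip of depth $s$ contains the point at that height. Consider such a strip $I$, with $|I|=r$. It contains $r$ points, at known heights $j_1<\dots<j_r$. In step $s$ we record the word $w$ whose letter $w_i$ tells which of the three parts of $I$ contains the point at height $j_i$.

Let $G_i$ be the set of parts that have a marking between their first and last vertical lines and between the heights $j_i$ and $j_{i+1}$. The strip $I$ spans $r-1$ columns of squares, so $\sum|G_i|\le2(r-1)$. Two points in the same part lie in different blocks, so $w$ is admissible.

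There are at most $3^s$ strips of depth $s$, and their sizes add up to $n$. By Lemma \ref{words}, step $s$ has at most $(9/8)^{3^s}(8/3)^n$ outcomes. Since $3^m<3n$, the number of sparse generators is at most
$$\Bigl(\frac98\Bigr)^{3n/2}\Bigl(\frac83\Bigr)^{n(1+\log_3n)}\le4^n\,n^{\kappa n}.$$
\qed

\section{Generators that never cancel}\label{never}

If a diagram may carry many $X$'s in each row and column, it is easy to block differentials. Such diagrams describe spatial graphs, as in the work of Harvey--O'Donnol \cite{HO} and Bao \cite{Bao}. We show that their homology also occurs for knots in $S^3$.

\subsection{Marked diagrams}
We use Juh\'asz's sutured Floer homology $\SFH$ \cite{Ju1}, over $\Field$. For a Seifert surface $R$, let $S^3(R)$ be the sutured manifold obtained by cutting $S^3$ along $R$. We need two facts.
\begin{itemize}
\item[(J1)] Decomposing a balanced sutured manifold along a product disc, that is, a properly embedded disc meeting the sutures in two points, preserves $\SFH$ \cite[Lemma 9.13]{Ju1}.
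\item[(J2)] If $R$ is a Seifert surface of a knot $K$, then $\SFH(S^3(R))\cong\HFK(K,g(R))$ \cite[Theorem 1.5]{Ju2}.
\end{itemize}

\begin{dfn}
Let $T\subset S^3$ be the standard Heegaard torus and let $k\ge2$. A {\em marked diagram} $\cH$ on $T$ consists of the following.
\begin{itemize}
\item Disjoint vertical circles $\alpha_1,\dots,\alpha_k$, cutting $T$ into annuli $A_1,\dots,A_k$.
\item Disjoint circles $\beta_1,\dots,\beta_k$, isotopic to horizontal ones and transverse to the $\alpha_i$, cutting $T$ into annuli $B_1,\dots,B_k$.
\item Points $O_v\in A_v\cap B_v$ and a finite set $\Xs$ of further points, all disjoint from the circles, with $|\Xs\cap A_v|=|\Xs\cap B_v|$ for every $v$.
\end{itemize}
We require the directed graph $\Gamma$, which has vertices $1,\dots,k$ and an edge $u\to v$ for each point of $\Xs\cap A_u\cap B_v$, to be connected. We call $\cH$ {\em straight} if the $\beta_j$ are horizontal and $\Gamma$ has no loops.
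\end{dfn}

Removing small discs around all the marked points gives a balanced sutured Heegaard diagram. Let $Y(\cH)$ be the sutured manifold it defines. The diagram is admissible. Indeed, a periodic domain has the form $\sum a_vA_v+\sum b_vB_v$. Vanishing at the $O_v$ gives $b_v=-a_v$. Vanishing on $\Xs$ then makes all $a_v$ equal, so the domain is zero. If $\cH$ is straight, the differential counts empty rectangles without marked points, exactly as in \cite{MOS}.

\begin{pro}\label{realize}
Let $\cH$ be a marked diagram with $\SFH(Y(\cH))\ne0$. There is a knot $K\subset S^3$ with
$$\HFK(K,g(K))\cong\SFH(Y(\cH)).$$
A diagram of $K$ can be found in polynomial time from a piecewise linear description of $\cH$. If $\cH$ is straight, $K$ has a rectangular diagram of complexity at most $C_0|\Xs|$, where $C_0$ is an absolute constant.
\end{pro}

The construction uses a satellite with winding number zero. It is related to the way the top group of a Whitehead double reflects the Floer homology of the companion \cite{He}. For another class of Seifert surfaces whose sutured Floer homology solves a counting problem, see \cite{JKR}.

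\subsection{Proof of Proposition \ref{realize}}
Put $N=|\Xs|$, and let $D_v\subset T$ be the small disc around $O_v$.

\smallskip\noindent
{\em Step 1: the manifold $Y(\cH)$.}
The complement of $Y(\cH)$ in $S^3$ consists of a ball above each $A_v$, a ball below each $B_v$, and a tube through each marked point. The sutures are the meridians of the tubes. The two balls with index $v$, together with the tube through $O_v$, form a cylinder $D_v\times[-1,1]$. An edge $u\to v$ of $\Gamma$ corresponds to a tube from the top of the $u$--th cylinder to the bottom of the $v$--th.

The graph $\Gamma$ is connected and has equal in-- and out--degrees, so it has an Euler circuit. Join the cores of the $N$ tubes by monotone strands in the cylinders, in the order of this circuit. We obtain an oriented knot $L$ which meets every $D_v$, and meets $\bigcup D_v$ in $N$ points, always in the upward direction. Then $Y(\cH)$ is the exterior of $L\cup\bigcup D_v$. Its sutures are the circles $\partial D_v$ and one meridian on each of the $N$ arcs into which the discs cut $L$.

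\smallskip\noindent
{\em Step 2: a Seifert surface.}
Using any framing, write a tubular neighbourhood of $L$ as $\nu=(\BR/2\pi\Z)\times\Delta$, where $\Delta$ is a disc, so that $\nu\cap\bigcup D_v=\{e^{iN\theta}=1\}\times\Delta$. Choose interior points $z',z''\in\Delta$, and let $L',L''$ be the corresponding parallel copies of $L$. Choose a smooth map $\varphi\colon\Delta\setminus\{z',z''\}\to S^1$ which equals $1$ near $\partial\Delta$, is the angular coordinate near $z'$, and is minus the angular coordinate near $z''$. Let $F$ be the closure of
$$\{(\theta,z)\;:\;e^{iN\theta}\varphi(z)=1\}\subset\nu ,$$
cooriented by increasing $\theta$. The boundary of $F$ consists of $L'$, $L''$ and the set $\partial_0F$ of the $N$ meridians in which the discs $D_v$ meet $\partial\nu$. Away from $L'\cup L''$, the surface $F$ is an $N$--fold cyclic cover of $\Delta\setminus\{z',z''\}$. The monodromy around $z'$ is an $N$--cycle, so $F$ is connected. Hence
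$$R_0=F\cup\bigcup_v(D_v\setminus\nu)$$
is a connected oriented surface. Its $k+2$ boundary components are $L'$, $L''$ and the circles $\partial D_v$.

Rotation in $\theta$ shows that $\nu$, with neighbourhoods of $L'$ and $L''$ removed and cut along $F$, is a product $F\times[0,1]$. So $S^3(R_0)$ is obtained from $Y(\cH)$ by gluing $\partial_0F\times[0,1]$ to the $N$ annuli around the meridional sutures.

Since $F$ is connected, there are disjoint arcs in $F$ with endpoints on $L'\cup L''$ that cut it down to a collar of $\partial_0F$. Their products with $[0,1]$ are product discs in $S^3(R_0)$, and decomposing along them leaves $Y(\cH)$. By (J1),
$$\SFH(S^3(R_0))\cong\SFH(Y(\cH)).$$

\smallskip\noindent
{\em Step 3: passing to a knot.}
We may take $\varphi=1$ along disjoint arcs from $z'$ and $z''$ to $\partial\Delta$. Then $R_0\cap D_v$ contains an arc from $\partial D_v$ to $L'$ for every $v$, and $R_0\cap D_1$ contains a further disjoint arc from $\partial D_1$ to $L''$. Plumb a Hopf band to $R_0$ along each of these $k+1$ arcs. Each plumbing joins two boundary components, so the resulting surface $R$ is bounded by a knot $K$.

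The core of a plumbed Hopf band bounds a product disc in the complement of the surface, and decomposing along this disc undoes the plumbing (see \cite{Ga}). By (J1) and (J2),
$$\HFK(K,g(R))\cong\SFH(S^3(R))\cong\SFH(Y(\cH))\neq0 .$$
Since $\HFK(K,i)=0$ for $i>g(K)$, we have $g(R)=g(K)$.

\smallskip\noindent
{\em Step 4: the size of $K$.}
To draw $L$, join the points of $\Xs\cap A_v$ to $D_v$ by disjoint arcs in $A_v$ and push them above $T$. Do the same in $B_v$, pushing below $T$, and connect the ends by a braid through $D_v$. Now double $L$, add the circles $\partial D_v$, and attach $k+1$ twisted bands parallel to the arcs of Step 3. These piecewise linear operations, followed by a generic projection, take polynomial time.

Suppose that $\cH$ is straight, and cut $T$ open along $\alpha_1$ and $\beta_1$. Perturb the points of $\Xs$ to have distinct coordinates, and enlarge $D_v$ to fill almost all of the rectangle $A_v\cap B_v$. Whenever the Euler circuit enters $v$ through $X$ and leaves through $X'$, place an $O$ in $D_v$ at the height of $X$ and in the column of $X'$. This is a rectangular diagram of $L$ of complexity $N$.

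Doubling with the blackboard framing gives complexity $2N$. Each $\partial D_v$ is a rectangle passing over the horizontal and under the vertical segments, so it adds $2$. Choose the arcs of Step 3 near the horizontal segment from the left side of $D_v$ to its leftmost $O$. A thin box around this segment meets a bounded number of segments of the diagram, and the plumbings replace its contents by one of finitely many pictures. So each plumbing adds a bounded amount to the complexity. Since $k\le N$, the total is at most $C_0N$.
\qed

\subsection{Proof of Theorem \ref{lower}}
We construct a straight diagram with many generators that are not joined to any other generator. The point sets involved are of the kind known as nets in discrepancy theory \cite{Nie}; the set $\Xs$ is essentially the Hammersley set.

Let $T=(\BR/\Z)^2$ and $m\ge2$. An {\em interval of level $s$} is one of the intervals $[a10^{-s},(a+1)10^{-s}]$ with $0\le a<10^s$, and $a$ is its {\em index}. An {\em $(s,t)$--cell} is a product of intervals of levels $s$ and $t$. Call an $(s,m-s)$--cell {\em black} if its indices $(a,b)$ satisfy
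$$a+2b\equiv0\pmod 5 .$$
For each $s=0,\dots,m$ there are $k=10^m/5$ black $(s,m-s)$--cells. Let the $\alpha_i$ be the vertical circles through the centres of the black $(m,0)$--cells. Let the $\beta_j$ be the horizontal circles through the centres of the black $(0,m)$--cells.

\smallskip\noindent
{\em The marked points.}
Put an $X$ at the centre of every $(m+1,m+1)$--cell whose two indices, written with $m+1$ decimal digits, are reverses of each other. Then every $(s+1,m-s)$--cell with $0\le s\le m$ contains an $X$, and each $A_v$ and each $B_v$ contains $50$ of them. Next replace all $X$'s in $A_v\cap B_v$ by a single point $O_v$, placing $O_v$ there also if there are none. Finally add one $X$ to each $A_v\cap B_{v+1}$, with indices modulo $k$.

We get a straight marked diagram $\cH_m$ with $|\Xs|\le51k$. If a rectangle with sides on the $\alpha$ and $\beta$ circles contains an $(s+1,m-s)$--cell, then it contains a marked point.

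\smallskip\noindent
{\em The generators.}
Call a generator {\em good} if, for every $s=0,\dots,m$, its $k$ points lie in distinct black $(s,m-s)$--cells.

For $0\le s<m$, every $(s,m-s-1)$--cell contains exactly two black $(s,m-s)$--cells and exactly two black $(s+1,m-s-1)$--cells. In each of these $m10^{m-1}$ cells choose one of the two bijections between the two pairs. The bijections organize the black cells into $k$ chains $Q_0,\dots,Q_m$, where $Q_s$ is an $(s,m-s)$--cell. The cell $Q_s$ prescribes $s$ digits of the first coordinate and $m-s$ digits of the second, and these prescriptions agree along a chain. So the cells of a chain intersect in an $(m,m)$--cell. The centres of these $k$ cells form a good generator, from which the bijections can be recovered. Hence there are at least $2^{m10^{m-1}}$ good generators.

\smallskip\noindent
{\em Good generators do not cancel.}
Let $I\times J$ be any rectangle on the torus with two points of a good generator as opposite corners. Call it {\em wide at $s$} if $I$ contains an interval of level $s$, and {\em tall at $s$} if $J$ contains an interval of level $m-s$. It is tall at $0$ and wide at $m$, by the choice of the circles.

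For $0<s<m$ it is wide or tall at $s$. Otherwise the indices of the two black $(s,m-s)$--cells containing the corners would differ, modulo $(10^s,10^{m-s})$, by some $(a,b)\in\{-1,0,1\}^2$. Then $a+2b\equiv0\pmod5$ forces $a=b=0$, whereas the two cells are distinct.

Let $s<m$ be the largest value at which the rectangle is tall. It is then wide at $s+1$. So it contains an $(s+1,m-s)$--cell, and hence a marked point.

Thus no term of the differential starts or ends at a good generator, and
$$\rank\SFH(Y(\cH_m))\ge2^{m10^{m-1}}.$$
By Proposition \ref{realize}, this group is $\HFK(K_m,g(K_m))$ for a knot $K_m$ with a diagram of complexity at most $11C_010^m$. Given a large $n$, take the largest $m$ with $11C_010^m\le n$, and stabilize the diagram to complexity $n$. Then $m10^{m-1}$ is at least a fixed positive multiple of $n\log n$.
\qed

\section{Computations}\label{comp}

\subsection{The cost of the sparse complex}
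Set all $U_j=0$, pass to the associated graded complex, and work over $\Field$. By Lemma \ref{acyclic}, applying $\partial\spa$ to a vector amounts to solving one triangular system with fewer than $n!$ unknowns and at most $n^2$ entries in each column. This takes $n!\,n^{O(1)}$ operations. The whole matrix of $\partial\spa$ is therefore obtained in time $n^{(1+\kappa+o(1))n}$.

Wiedemann's randomized method \cite{Wi,KS} finds the rank of a linear map between spaces of dimension at most $d$ with $d$ evaluations of the map and $d^2$ further operations, up to logarithmic factors. Applied to the graded pieces of $C\spa(D)$, it computes $\HFL(L)$ with high probability in time $n^{(1+\kappa+o(1))n}$. The corresponding bound for the full grid complex is $n^{(2+o(1))n}$.

\subsection{Proof of Theorem \ref{hard}}
By Valiant's theorem \cite{Va}, computing the permanent of a square matrix with entries in $\{0,1\}$ is $\#\mathrm P$--hard. Let $W=(w_{ij})$ be such a matrix, of size $k\ge2$, and let $t\in\{0,\dots,k\}$.

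Start with $k$ vertical and $k$ horizontal circles on $T$. Near each point $\alpha_i\cap\beta_j$ with $w_{ij}=1$, replace $\beta_j$ by a small zigzag which crosses $\alpha_i$ exactly $2t+1$ times. Each zigzag creates $2t$ bigons, so every set $A_u\cap B_v$ has at most $8t+1$ components. Put exactly $8t+1$ points of $\Xs$ in each $A_u\cap B_v$, at least one in every component, and choose the points $O_v$. The result is a marked diagram $\cH_t$ of size polynomial in $k$.

Every region of $\cH_t$ contains a marked point, so the differential is zero. The rank of $\SFH(Y(\cH_t))$ is thus the number of generators,
$$p(t)=\sum_{\sigma\in S_k}\ \prod_{i=1}^k\bigl(1+2t\,w_{i\sigma(i)}\bigr)>0 .$$
Proposition \ref{realize} produces, in polynomial time, a diagram of a knot $K_t$ with
$$\rank\HFK(K_t,g(K_t))=p(t).$$

The function $p$ is a polynomial of degree at most $k$, and its coefficient of $t^k$ is $2^k\per W$. Taking the $k$--th finite difference, we obtain
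$$\per W=\frac1{2^k\,k!}\sum_{t=0}^k(-1)^{k-t}\binom kt\,\rank\HFK(K_t,g(K_t)).$$
So $k+1$ evaluations of the top rank determine the permanent. Finally, the graded ranks of $\HFK(K)$ determine the top rank, since $g(K)$ is the highest nonzero Alexander grading.
\qed

\end{document}
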